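# Bogomolov instability and set-theoretic complete intersections in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C\subset\mathbb P^3$ be a smooth connected complex curve of degree $d$ and genus $g$. Suppose that $C$ is the set-theoretic intersection of surfaces $S$ and $T$ of degrees $s\le t$. We show that $g$ is at least of order $d^{3/2}$ unless the two surfaces are badly singular at the same points. No bound is imposed on $s$, $t$ or the intersection multiplicity, and the surfaces need not be normal. The main results are called A, B and C. They appear below as 3.1, 4.1 and 5.1.

Write
$$\delta=4d+2g-2$$
for the degree of the normal bundle of $C$. Let $\rho$ be the length of the subscheme of $C$ defined by all first partial derivatives of the two equations. Thus $\rho$ counts the common singular points of $S$ and $T$ with multiplicities. It is finite unless both surfaces are singular along $C$. Theorem (A) states that
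$$\delta+\rho\ \ge\ \frac{ds}{4}+\frac{3d^2}{4s}\ \ge\ \frac{\sqrt3}{2}\,d^{3/2}.$$
In particular, when there are no common singular points, $s<16+8g/d$ and
$$g\ \ge\ \frac{\sqrt3}{4}\,d^{3/2}-2d+1. \tag{$*$}$$

Theorem (B) allows any number of common singular points. Suppose that at each of them at least one surface has Tjurina number $\le M$. Then the inequality of (A) holds with $(M^2+M+1)\delta$ on the left.

Theorem (C) allows both surfaces to be singular along all of $C$, with any multiplicities. It states that $(*)$ holds whenever the scheme $S\cap T$ is analytically locally trivial along $C$.

The exponent $3/2$ is optimal, and all three theorems fail in positive characteristic (§6).

For example, no smooth rational curve of degree $d\ge21$ supports a locally trivial complete intersection. Moreover, any two surfaces whatever that cut out a smooth rational curve of large degree must have a point at which both Tjurina numbers are at least of order $d^{1/4}$ (possibly infinite).

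The closest earlier work concerns the case $\rho=0$, where $S\cap T$ is *primitive* in the sense of Bănică and Forster [1]. In this case Jaffe [8] proved that $s<2d^2$ if $C$ is not a complete intersection, and that $g\ge d-3$ if $S$ has only rational singularities. Ellia [5] obtained further conditions by applying Miyaoka's inequality to a general surface of degree $t$ containing $S\cap T$. He observed that his conditions can be met for every $(d,g)$, so that they exclude no curve. He also proved bounds of order $d^{3/2}$ when the intersection multiplicity is at most three [4]. Surfaces with ordinary singularities are treated by Hartshorne and Polini [7]. For smooth rational quartics, Djaljapayan [3] recently proved $s\ge5$ with no hypothesis on the singularities.

The proofs rest on one inequality (2.1). Two local equations which agree to high order along $C$ have Gauss maps which agree to nearly that order. These maps patch over a thick curve on a cover $\Sigma$ of $T$, and define a rank three bundle on $\Sigma$. If the patched map had small degree, Bogomolov's inequality would give this bundle a big invertible subsheaf. That subsheaf would inject into $\Omega_\Sigma$, which is impossible. Using instability to bound the degree of a linear series on a curve is an idea of Lazarsfeld (see [10]), and the last step follows Bogomolov's proof of $c_1^2\le4c_2$ [2, 12]. The Gauss map along $C$ itself is used in [4].

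We do **not** decide whether every smooth space curve is a set-theoretic complete intersection. The following questions remain.

**1.** Is there a constant $c>0$ such that $\delta\ge cd^{3/2}$ for every smooth set-theoretic complete intersection? This would settle the problem negatively. Our arguments do not control common singularities of unbounded complexity.

**2.** Does (C) remain true if analytic triviality is weakened to topological triviality?

**3.** The best constant in the inequality $\delta\geq cd^{3/2}$ of (C) lies between $\sqrt3/2$ and $2$. What is it?

## Conventions

1. The ground field is $\mathbb C$. We use GAGA without comment.

2. We write $S=V(F)$ and $T=V(G)$. These surfaces may be reducible or nonreduced. The ideal sheaves of $C$ and of the scheme $X=S\cap T$ are $I$ and $J$. The multiplicity of $X$ along $C$ is $m=st/d$. Since $X$ has no embedded points, $I^m\subset J$. We have
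$$J/IJ\cong\mathcal O_C(-s)\oplus\mathcal O_C(-t),\qquad \deg I/I^2=-\delta .$$

3. Replacing $G$ by $G+hF$, with $\deg h=t-s$, changes neither $X$ nor $\rho$. We say that $T$ is *general* when this has been done with general $h$. By Bertini's theorem, $T$ is then smooth away from $C$.

4. We write $\Omega=\Omega_{\mathbb P^3}$. The Euler sequence gives $\Omega\subset\mathcal O(-1)^4$. In particular, every invertible subsheaf of $I/I^2$ has degree $\le-d$.

5. The *Tjurina number* of a surface germ $f=0$ is the colength, possibly infinite, of the ideal generated by $f$ and its first partial derivatives.

# Part I. Gauss maps on thick curves

## 1. A Chern class estimate

Let $\Sigma$ be a smooth projective surface and $H$ a nef divisor with $H^2>0$. For a torsion-free sheaf $Q$, put
$$\deg Q=\frac{c_1(Q)\cdot H}{H^2},$$
and use this degree to define slopes and semistability. We need two theorems of Bogomolov.

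* If $Q$ is semistable of rank $r$, then $2\operatorname{ch}_2(Q)\le c_1(Q)^2/r$. See [2], and [11, §4] or [9, Theorem 3.2] for nef $H$.
* The bundle $\Omega_\Sigma$ has no big invertible subsheaf [2, 12].

Recall that a divisor $L$ with $L\cdot H>0$ and $L^2>0$ is big.

**Lemma 1.1.** *Let $\mathcal E$ be a rank three bundle on $\Sigma$ of degree $\beta-4$, where $\beta\ge2$. Assume that*

(a) *every torsion-free quotient of $\mathcal E$ of rank $r$ has degree $\ge-r-1$;*

(b) *$\mathcal E$ has no invertible subsheaf $L$ with $L\cdot H>0$ and $L^2>0$.*

*Then $2\operatorname{ch}_2(\mathcal E)\le(4+\beta^2/2)H^2$.*

*Proof.* Let $a_1\ge a_2\ge a_3$ be the Harder–Narasimhan slopes, repeated according to rank. Their sum is $\beta-4$, and $a_3\ge-2$ by (a). Put $c=2\operatorname{ch}_2(\mathcal E)/H^2$.

By Bogomolov's inequality and the Hodge index theorem, a graded piece of rank $r$ and slope $a$ contributes at most $ra^2$ to $c$. If $a_1>\max(a_2,0)$, the first piece is a saturated subsheaf of rank one, hence invertible. By (b) its contribution is then $\le0$.

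If $a_1\le0$, then $\sum|a_i|=4-\beta\le2$, and so $c\le4$.

If $a_1>0\ge a_2$, then $a_2+a_3\ge-3$ by (a). Hence $c\le a_2^2+a_3^2\le5$.

If $a_2>0$, then $c\le2a_2^2+a_3^2$, whether or not $a_1=a_2$. Also $2a_2+a_3\le\beta-4$, so $a_2\le\beta/2$. For $a_3\le0$ this gives $c\le\beta^2/2+4$. For $a_3>0$ it gives $c\le a_2(2a_2+a_3)\le\beta^2/2$. ∎

## 2. The degree of a patched Gauss map

Assume that $T$ is general, and fix a rational number $\theta$ with $0<\theta<1$. Choose a generically finite morphism $\pi$ from a smooth projective surface $\Sigma$ onto a component of $T$, such that the divisor $Z=\operatorname{div}(\pi^*F)$ has $\theta Z$ integral. To obtain one, adjoin suitable roots of the functions $F/x_i^s$, for general coordinates $x_0,\dots,x_3$, and resolve singularities.

Let $H=\pi^*\mathcal O(1)$. Then
$$Z\sim sH,\qquad J\mathcal O_\Sigma=\mathcal O_\Sigma(-Z).$$
Call a component $\Gamma$ of $Z$ *horizontal* if it dominates $C$. The other components satisfy $H\cdot\Gamma=0$.

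For a local function $f$ on $\mathbb P^3$, we write $\operatorname{ord}_\Gamma(df)$ for the order of $df$ as a section of $\pi^*\Omega$. This is the least order of the pullback of a partial derivative of $f$.

**Proposition 2.1.** *Let $U_i\subset\mathbb P^3$ be analytic open sets covering $C$. Let $f_i\in J(U_i)$ and $u_{ij}\in\mathcal O(U_i\cap U_j)$. Assume:*

(i) *there is a line bundle $\mathcal K$ of degree $-q$ on $C$, with frames $\kappa_i$ over $U_i\cap C$ satisfying $\kappa_i=u_{ij}\kappa_j$;*

(ii) *as a section of $\pi^*\Omega$, the form $df_i-u_{ij}\,df_j$ vanishes on $\theta Z$;*

(iii) *along every horizontal $\Gamma$,*
$$\operatorname{ord}_\Gamma(dG)\le\operatorname{ord}_\Gamma(df_i)\le(\theta-2/s)\operatorname{ord}_\Gamma Z .$$

*Then $q\ge\theta ds/4$.*

*Proof.* By (ii), the partial derivatives of the $f_i$, together with $\mathcal O(-\theta Z)$, generate a well-defined ideal sheaf on $\Sigma$. Blowing up points preserves the hypotheses. So we may assume that this ideal is $\mathcal O(-W)$, with $0\le W\le\theta Z$. Put
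$$B=\theta Z-W,\qquad \beta=\frac{B\cdot H}{H^2}.$$
By (iii), $2\le\beta\le\theta s$.

Pairing with $df_i$ gives a surjection
$$\pi^*T_{\mathbb P^3}\longrightarrow\mathcal O(-W)/\mathcal O(-\theta Z)=\mathcal O_B(-W)$$
over $\pi^{-1}(U_i)$. By (ii), the kernels patch to a locally free sheaf $\mathcal F$, equal to $\pi^*T_{\mathbb P^3}$ away from $B$. The quotient $\mathcal Q=\pi^*T_{\mathbb P^3}/\mathcal F$ is invertible on $B$. Its restriction to a reduced component $\Gamma$ is $(\pi|_\Gamma)^*\mathcal K^{-1}\otimes\mathcal O_\Gamma(-W)$, of degree $(q/d)H\cdot\Gamma-W\cdot\Gamma$. Therefore
$$\operatorname{ch}_2(\mathcal Q)=\frac qd\,H\cdot B-W\cdot B-\frac12B^2 .$$

Let $\mathcal E=\mathcal F^*$. It has degree $\beta-4$. We have $\operatorname{ch}_2(\pi^*T_{\mathbb P^3})=2H^2$ and $W\equiv\theta sH-B$, and the Hodge index theorem gives $B^2\le\beta^2H^2$. Hence
$$\frac{2\operatorname{ch}_2(\mathcal E)}{H^2}\ \ge\ 4+2\Big(\theta s-\frac qd\Big)\beta-\beta^2. \tag{1}$$

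We now check the hypotheses of (1.1). The sheaf $\mathcal E$ contains $\pi^*\Omega$, which has degree $-4$ and is a subsheaf of $\mathcal O(-H)^4$. A subsheaf of $\pi^*\Omega$ of rank $3-r$ thus has degree $\le r-3$, and a quotient of rank $r$ has degree $\ge-r-1$. Every torsion-free quotient of $\mathcal E$ contains such a quotient of the same rank. This proves (a).

For (b), let $w$ and $b$ be local equations of $W$ and $B$ at a point of $B$. Then $df_i/w$ is a section of $\pi^*\Omega$ which does not vanish at that point, and locally
$$\mathcal E=\pi^*\Omega+\mathcal O_\Sigma\cdot\frac{df_i}{wb}.$$
The function $\pi^*f_i$ vanishes on $Z$, so its differential in $\Omega_\Sigma$ vanishes on $Z-Z_{\rm red}$. Since $\theta Z$ is integral and $\theta<1$, we have $Z-Z_{\rm red}\ge\theta Z=W+B$. Consequently the natural map $\pi^*\Omega\to\Omega_\Sigma$ extends to
$$\lambda:\mathcal E\longrightarrow\Omega_\Sigma .$$

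As $\pi$ is generically étale onto its image, $\ker\lambda$ is generically spanned by $dG$. Thus $\ker\lambda=\mathcal O(-tH+R)$, where $R$ is the divisor of zeros of $dG$ as a section of $\mathcal E(tH)$. Since $T$ is smooth away from $C$, the divisor $R$ is supported on $Z$. We have $\mathcal E(-B)\subset\pi^*\Omega$, so along a horizontal $\Gamma$ hypothesis (iii) gives
$$\operatorname{ord}_\Gamma R\le\operatorname{ord}_\Gamma(dG)+\operatorname{ord}_\Gamma B\le\operatorname{ord}_\Gamma(W+B)=\theta\operatorname{ord}_\Gamma Z .$$
Hence $\deg\ker\lambda\le\theta s-t<0$. An invertible subsheaf of $\mathcal E$ of positive degree therefore injects into $\Omega_\Sigma$, and cannot be big. This proves (b).

Comparing (1) with (1.1), we obtain
$$\theta s-\frac qd\le\frac{3\beta}{4}\le\frac{3\theta s}{4}. \qquad ∎$$

# Part II. Bounds for the genus

## 3. Theorem A

Suppose that $\rho<\infty$ and $m\ge2$. Then the map $J/IJ\to I/I^2$ has generic rank one. Let $\mathcal K$ be its image, and let $\mathcal L$ be its cokernel modulo torsion. Write
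$$\deg\mathcal K=-q,\qquad\deg\mathcal L=-e .$$
The torsion of the cokernel has length $\rho$, so
$$\delta+\rho=q+e. \tag{2}$$
The saturation of $\mathcal K$ has degree $\le-d$. Hence $q\ge d$ and $e<\delta$.

**Theorem 3.1 (A).** *If $S$ and $T$ are not both singular along $C$, then*
$$4d+2g-2+\rho\ \ge\ \frac{ds}4+\frac{3d^2}{4s}\ \ge\ \frac{\sqrt3}2\,d^{3/2}.$$

*Proof.* The second inequality is that of the arithmetic and geometric means.

Since $t\ge s$ and $st\ge d$, the number $dt$ is at least as large as both $ds$ and $d^2/s$. This disposes of two cases. If $m=1$, then $\delta=d(s+t)$. If $S$ is singular along $C$, then $\mathcal K\cong\mathcal O_C(-t)$, so $q=dt$; also $e>0$, by the argument of the next paragraph with $F$ and $G$ interchanged. We may therefore assume that $m\ge2$ and that $S$ is generically smooth along $C$.

The inclusion $I^m\subset J$ induces a map
$$\operatorname{Sym}^m(I/I^2)\longrightarrow J/(IJ+(F))\cong\mathcal O_C(-t).$$
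At the generic point of $C$ we have $J=(F)+I^m$, and $F$ spans $\mathcal K$. The map is therefore nonzero and factors through $\mathcal L^m$. Hence $me\ge dt$, that is,
$$e\ge d^2/s. \tag{3}$$

Put $\theta=1-1/m$, so that $\theta s=s-d/t$. We claim that
$$q\ge\theta ds/4. \tag{4}$$
If $\theta s<2$, this follows from $q\ge d$. Otherwise we apply (2.1), with $T$ general.

Cover $C$ by affine open sets $U_i$, each carrying a function $f_i\in J(U_i)$ whose differential generates $\mathcal K$. We can arrange that each common singular point of $S$ and $T$ lies in only one $U_i$.

For $i\ne j$, the surface $f_j=0$ is smooth along $C\cap U_i\cap U_j$, and $X$ is the divisor $mC$ on it. Thus $J=(f_j)+I^m$ on $U_i\cap U_j$, and we can write
$$f_i\equiv u_{ij}f_j\pmod{I^m}.$$
This gives (i).

The coefficients of $df_i-u_{ij}df_j$ lie in $J+I^{m-1}$. Since $I^m\subset J$, we have $I\mathcal O_\Sigma\subset\mathcal O(-Z/m)$. This gives (ii).

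Both $df_i$ and $dG$ are generically nonzero along $C$. This gives (iii), and proves (4).

Finally, (2), (3) and (4) yield
$$\delta+\rho\ \ge\ \frac{ds}4-\frac{d^2}{4t}+\frac{d^2}s\ \ge\ \frac{ds}4+\frac{3d^2}{4s}. \qquad ∎$$

## 4. Theorem B

**Theorem 4.1 (B).** *Let $M\ge0$ be an integer. Assume that at each point of $\operatorname{Sing}S\cap\operatorname{Sing}T$, at least one of the surfaces has Tjurina number $\le M$. Then*
$$(M^2+M+1)(4d+2g-2)\ \ge\ \frac{ds}4+\frac{3d^2}{4s}\ \ge\ \frac{\sqrt3}2\,d^{3/2}.$$

*Proof.* The hypothesis implies that $\rho<\infty$ and that each common singular point contributes at most $M$ to $\rho$. We may assume that $\rho>0$, and hence that $m\ge2$. Put $k=M+1$. By (3.1) and the inequality $e<\delta$, it suffices to show that there are at most $ke$ common singular points.

We use the filtration of [1]. Let $G'=G+hF$ be general. Let $P_j$ be the ideal sheaf of functions whose germ at the generic point of $C$ lies in $(G')+I^j$. It defines a curve of multiplicity $j$ without embedded points. The sheaves $\mathcal L_j=P_j/P_{j+1}$ are line bundles on $C$, with $\mathcal L_1=\mathcal L$. Multiplication gives nonzero maps $\mathcal L_i\otimes\mathcal L_j\to\mathcal L_{i+j}$.

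We have $P_m=J$ and $P_{km}=(G',F^k)$, so $\mathcal L_{km}\cong\mathcal O_C(-ks)$. The map $\mathcal L_k^m\to\mathcal L_{km}$ shows that $\deg\mathcal L_k<0$. Hence the map
$$\mathcal L^k\longrightarrow\mathcal L_k$$
vanishes at fewer than $ke$ points. We show that it vanishes at every common singular point $p$.

Suppose that it does not, and let $z\in I_p$ generate $\mathcal L$ at $p$. The map factors through $\mathcal L_j\otimes\mathcal L^{k-j}$, so $z^j$ generates $\mathcal L_j$ for all $j\le k$. Thus $I=(z)+P_{k+1}$ at $p$. We can therefore find $y\in P_{k+1}$ with $I=(y,z)$, and then $P_{k+1}=(y,z^{k+1})$.

Every element of $J_p$ is singular at $p$, so $y\notin J$. Hence $m>k+1$ and $J\subset P_{k+1}$. Any $f\in J_p$ then has the form
$$f=ay+bz^{k+1},\qquad a(p)=0 .$$
The function $f$ and its partial derivatives lie in $(a,y)+\mathfrak m_p^k$. This ideal has colength $\ge k$, because $\mathcal O_p/(a,y)$ has positive dimension. So both $S$ and $T$ have Tjurina number $>M$ at $p$, a contradiction. ∎

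## 5. Theorem C

**Definition.** The scheme $X$ is *locally trivial* along $C$ if there is an ideal $\mathfrak a\subset\mathbb C\{y,z\}$ of finite colength such that every point of $C$ has analytic coordinates $(v,y,z)$ in which $J$ is generated by $\mathfrak a$.

Then $\mathfrak a$ is a complete intersection of colength $m$. Primitive structures are the case $\mathfrak a=(y,z^m)$.

**Theorem 5.1 (C).** *If $X$ is locally trivial along $C$, then*
$$4d+2g-2\ \ge\ \frac{\sqrt3}2\,d^{3/2}.$$

We first show that $\mathfrak a$ has a grading which records the relevant degrees. Let $\mathfrak m=(y,z)$, and choose $k$ with $\mathfrak m^k\subset\mathfrak m\mathfrak a$. Let $\mathbf A$ be the linear algebraic group of automorphisms of $\mathbb C\{y,z\}/\mathfrak m^k$ which preserve $\mathfrak a$. Let $\Lambda$ be its image in
$$GL(\mathfrak m/\mathfrak m^2)\times GL(\mathfrak a/\mathfrak m\mathfrak a).$$

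Each chart trivializes $I/I^2$ and $J/IJ$. Given two charts $(v,y,z)$ and $(v',y',z')$ at a point of $C$, restrict $y'$ and $z'$ to the slice $v=\text{constant}$ through that point. This defines an automorphism of $\mathbb C\{y,z\}$ which preserves $\mathfrak a$ and induces the two transition matrices. Thus both bundles are associated to one principal $\Lambda$-bundle.

On a connected finite étale cover $C'\to C$, the structure group reduces to the identity component $\Lambda^\circ$. It then reduces to any chosen Borel subgroup. Indeed, a torsor under a connected linear group over $\mathbb C(C')$ is trivial by Steinberg's theorem [13, III.2.3], and a generic reduction to a Borel subgroup extends because the flag variety is proper.

Choose a maximal torus $\mathbf T$ of $\mathbf A$. Its image is a maximal torus of $\Lambda^\circ$, and we take a Borel subgroup containing this image. Each character $\chi$ of the image then determines a line bundle on $C'$. Define the *weight* of $\chi$ to be minus the degree of that bundle, divided by $\deg(C'/C)$. Weights are rational and additive in $\chi$.

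After making the same change of $(y,z)$ in every chart, we may assume that $y$ and $z$ are eigenvectors of $\mathbf T$. Let their weights be $w_1$ and $w_2$. The ideal $\mathfrak a$ is generated by two polynomials $\varphi$ and $\psi$ which are eigenvectors. They are weighted homogeneous, say of weights $q_1\le q_2$.

**Lemma 5.2.** *We have*
$$w_1+w_2=\delta,\qquad q_1+q_2=d(s+t),\qquad q_1q_2=m\,w_1w_2 .$$

*Proof.* The first two formulas compute the degrees of the determinants of $I/I^2$ and $J/IJ$.

For the third, compute $\operatorname{Tor}(\mathbb C\{y,z\}/\mathfrak a,\mathbb C)$ from each of the two Koszul complexes. In the representation ring of $\mathbf T$ this gives
$$(1-\chi_\varphi)(1-\chi_\psi)=[\mathbb C\{y,z\}/\mathfrak a]\,(1-\chi_y)(1-\chi_z).$$
Replace each character of weight $w$ by $\exp(wx)$, and compare the coefficients of $x^2$. ∎

**Lemma 5.3.** *If $\mathfrak a\subset\mathfrak m^2$, then $q_1\ge3ds/16$.*

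*Proof.* If $q_2\le4q_1$, then $q_1\ge d(s+t)/5$, which suffices. If the line $\mathbb C\varphi\subset\mathfrak a/\mathfrak m\mathfrak a$ is $\Lambda^\circ$-stable, it defines a line subbundle of the pullback of $\mathcal O_C(-s)\oplus\mathcal O_C(-t)$ to $C'$, and so $q_1\ge ds$. Assume from now on that $q_2>4q_1$ and that $\mathbb C\varphi$ is not stable.

*The transversal singularity.* Passing to the Lie algebra of $\mathbf A$, we find a derivation $\xi$ with $\xi\varphi=a\varphi+b\psi$ and $b$ a unit. A repeated factor of $\varphi$ would divide $\psi$. Hence $\varphi$ is reduced.

Both $w_i$ are positive. Their sum is positive, and if one of them were $\le0$, every weighted homogeneous polynomial would be a monomial times a unit. Then $\varphi$, being reduced and in $\mathfrak m^2$, would be $yz$ times a unit, and would share a factor with $\psi$.

By weighted scaling, the origin is now the only common zero of $\varphi$ and $\psi$ in $\mathbb C^2$, and the only singular point of $\varphi=0$. Moreover $\varphi$ involves both variables, so
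$$w_1,\ w_2\le q_1 .$$
In particular $q_1\ge\delta/2\ge d$, and we may assume that $s\ge4$.

*The line bundle.* For any derivation $\xi$, all terms of $\xi\psi$ have weight $\ge q_2-q_1>q_1$. Hence $\mathbb C\psi$ is $\Lambda^\circ$-stable. The only $\mathbf T$-stable lines are $\mathbb C\varphi$ and $\mathbb C\psi$. So $\mathbb C\psi$ is the unique $\Lambda^\circ$-stable line, and is therefore $\Lambda$-stable.

It defines a line subbundle of $J/IJ$ on $C$. Let $\mathcal K$ denote the quotient, which has degree $-q_1$. Take Stein charts $U_i$, and let $\varphi_i,\psi_i$ be $\varphi,\psi$ written in the chart $U_i$. The $\varphi_i$ give frames of $\mathcal K$, and
$$\varphi_i=u_{ij}\varphi_j+c_{ij}\psi_j .$$
We apply (2.1) with $T$ general, $f_i=\varphi_i$ and $\theta=3/4$. Hypothesis (i) holds with $q=q_1$.

*Hypothesis* (ii). Work in one chart, at a general point of any component $\Gamma$ of $Z$. Let $x$ be a local equation of $\Gamma$, and put
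$$\tau=\min(\operatorname{ord}_\Gamma y/w_1,\ \operatorname{ord}_\Gamma z/w_2)>0 .$$
Let $\bar y$ be the coefficient of $x^{w_1\tau}$ in $y$, and $\bar z$ that of $x^{w_2\tau}$ in $z$. These are not both zero. A homogeneous polynomial of weight $w$ has order $\ge w\tau$, with equality exactly when it is nonzero at $(\bar y,\bar z)$. Hence
$$\operatorname{ord}_\Gamma Z=\min(\operatorname{ord}_\Gamma\varphi,\operatorname{ord}_\Gamma\psi)\le q_2\tau,$$
and
$$\operatorname{ord}_\Gamma(d\psi)\ge(q_2-q_1)\tau\ge\tfrac34\operatorname{ord}_\Gamma Z. \tag{5}$$
Since
$$d\varphi_i-u_{ij}\,d\varphi_j=\varphi_j\,du_{ij}+\psi_j\,dc_{ij}+c_{ij}\,d\psi_j,$$
hypothesis (ii) follows.

*Hypothesis* (iii). Let $\Gamma$ be horizontal. Locally write $G=a\varphi+b\psi$. Then $a|_C$ represents the image of $G$ in $\mathcal K(t)$. It is not identically zero, because $F$ and $G$ generate $J$ and $T$ is general. So $\operatorname{ord}_\Gamma a=0$.

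As $G$ vanishes on $\Sigma$, we get
$$\operatorname{ord}_\Gamma\varphi\ge\operatorname{ord}_\Gamma\psi\ge q_2\tau>q_1\tau .$$
Thus $\operatorname{ord}_\Gamma Z=q_2\tau$ and $\varphi(\bar y,\bar z)=0$. Some partial derivative of $\varphi$ is nonzero at $(\bar y,\bar z)$, so
$$\operatorname{ord}_\Gamma(d\varphi)<q_1\tau<\tfrac14\operatorname{ord}_\Gamma Z\le\Big(\tfrac34-\tfrac2s\Big)\operatorname{ord}_\Gamma Z .$$
By (5), the form $dG-a\,d\varphi$ has order $\ge\frac34\operatorname{ord}_\Gamma Z$. Hence $\operatorname{ord}_\Gamma(dG)=\operatorname{ord}_\Gamma(d\varphi)$, which completes (iii).

Now (2.1) gives $q_1\ge3ds/16$. ∎

*Proof of 5.1.* If $\mathfrak a\not\subset\mathfrak m^2$, then $\rho=0$ and (3.1) applies. Otherwise $3ds/16\le q_1\le d(s+t)/2$ by (5.2) and (5.3). Hence
$$q_1q_2=q_1\big(d(s+t)-q_1\big)\ge\tfrac3{16}\,d^2st .$$
Using (5.2) and $m=st/d$, we conclude that
$$\delta^2\ \ge\ 4w_1w_2\ =\ \frac{4q_1q_2}{m}\ \ge\ \frac34\,d^3. \qquad ∎$$

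**Corollary 5.4.** *For each $g$, the smooth curves of genus $g$ which support a locally trivial complete intersection have bounded degree. For $g=0$ the degree is at most $20$.*

*Proof.* Apply (5.1). For $g=0$, note that $4(4d-2)^2<3d^3$ when $d\ge21$. ∎

## 6. Examples

**Example 6.1.** A smooth complete intersection of two surfaces of degree $s$ has $d=s^2$, $\rho=0$ and $\delta=2ds=2d^{3/2}$. So the exponent $3/2$ in (A), (B) and (C) cannot be increased.

**Example 6.2** (compare [6]). Work over an algebraically closed field of characteristic $p$, and let $d\ge3$ be a power of $p$. The surfaces
$$y^d=x^{d-1}w,\qquad z^d=xw^{d-1}$$
meet exactly along the smooth rational curve $(u^d:u^{d-1}v:uv^{d-1}:v^d)$. Their singular loci are the disjoint lines $x=y=0$ and $z=w=0$. Thus the intersection is primitive, while $\delta=4d-2$. For large $d$ the inequalities of (A), (B) and (C) all fail.
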